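\documentclass[12pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\fol}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\prin}{\mathrm{prin}}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Weyl law and symmetry breaking on foliations]{A Weyl law and symmetry breaking for Yamabe type problems on singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

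\begin{document}

\begin{abstract}
We study solutions of Yamabe type problems that are constant along the leaves of a singular Riemannian foliation with basic mean curvature, for an optimal range of exponents and without coercivity. We obtain a sequence of sign-changing solutions whose energies obey a Weyl law, and we compute their growth exponent from the strata of the foliation. In codimension at least two, only a set of density zero of these solutions can be invariant under a coarser foliation whose leaf space is an interval. On the round sphere this gives, for every closed foliation of codimension at least two without point leaves, invariant solutions of the Yamabe equation that are not conformal to isoparametric ones. For coarser foliations of any codimension we prove symmetry breaking for almost every metric in an explicit deformation, provided the Weyl integral is finite. This strengthens a theorem of Corro, Fern\'andez and Perales and answers their question on nested foliations in these cases. An example shows that the mean curvature hypothesis, which is missing from their statement, cannot be omitted.
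\end{abstract}

\maketitle

\section{Introduction}

Metrics of constant scalar curvature in a conformal class correspond to positive solutions of the Yamabe equation, and on a closed manifold such a solution always exists (see \cite{LP}). Much less is known about solutions that change sign. Since the work of Ding on the sphere \cite{Ding}, a main source of them has been symmetry, coming from isometric actions \cite{CF} or from isoparametric functions \cite{FPP,FP,Henry,JB}. Corro, Fern\'andez and Perales \cite{CFP} proposed singular Riemannian foliations as a common framework, and stated that infinitely many sign-changing solutions are constant along the leaves. Their theorem does not say how many solutions lie below a given energy. Nor does it say whether these solutions differ from those already given by a coarser foliation, such as an isoparametric one. We address both points.

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m$. For $p>2$ and $b,c\in C^\infty(M)$ with $c>0$, we consider the equation
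\begin{equation}\label{Y}
-\Delta_g u+bu=c|u|^{p-2}u\quad\text{on }M,\tag{Y}
\end{equation}
whose energy is $J(u)=\int_M\frac12(|\nabla u|^2+bu^2)-\frac1pc|u|^p$.

Let $\fol$ be a singular Riemannian foliation of $M$ with closed leaves and codimension $n\ge1$, and let $\kappa\geq0$ be the least dimension of a leaf. A function is \emph{$\fol$-invariant} if it is constant on every leaf. We write $\fol\subset\fol'$ if each leaf of $\fol$ lies in a leaf of $\fol'$. Put $2^*_d=2d/(d-2)$ for $d\geq 3$, and $2^*_d=\infty$ for $d\le2$. For $p<2^*_{m-\kappa}$ we use throughout the exponents
\[
D=\frac{2p}{p-2},\qquad \alpha=\frac{2}{p-2},\qquad q=\frac Dn,\qquad \beta=\frac1{q-1}.
\]
The condition $p<2^*_{m-\kappa}$ is equivalent to $D>m-\kappa$, so $q>1$.

Two quantities govern the energies. For a stratum $\Sigma$ of $\fol$, let $d_\Sigma$ be the codimension in $M$ of its leaves, and let $s_\Sigma=\dim\Sigma/\fol$. Let $V$ be the volume of the leaves, seen as a function on the Riemannian manifold $M^*_\prin$ of principal leaves. We set
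\[
q_\fol=1+\min_{s_\Sigma\ge1}\frac{D-d_\Sigma}{s_\Sigma}\in(1,q],
\qquad
\W=\int_{M^*_\prin}\Big(\frac{c^{\alpha}}{V}\Big)^{\beta}\in(0,\infty].
\]

\begin{theorem}\label{T:main}
Let $\fol$ be a singular Riemannian foliation of $(M,g)$ with closed leaves, basic mean curvature and codimension $n\geq 1$. Let $b$ and $c>0$ be $\fol$-invariant, and let $2<p<2^*_{m-\kappa}$. Then \eqref{Y} has distinct pairs of $\fol$-invariant solutions $\pm u_1,\pm u_2,\dots$, where $u_k$ lies at the $k$-th positive level of the min-max sequence \eqref{eq:tau}. All but finitely many of them change sign, and the following hold.
\begin{enumerate}[(a)]
\item There is $C$ such that $k^{q_\fol-\varepsilon}\le J(u_k)\le Ck^{q_\fol}$ for each $\varepsilon>0$ and all large $k$.
\item There is a constant $a(n,p)>0$, depending only on $n$ and $p$, such that
\[
\lim_{k\to\infty}\frac{J(u_k)}{k^{q}}=a(n,p)\,\W^{\,1-q}.
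\]
The right hand side is read as $0$ if $\W=\infty$.
\item Let $\fol'\supset\fol$ be a singular Riemannian foliation with closed leaves whose leaf space is an interval. Then only $O(K^{1/n})$ of the functions $u_1,\dots,u_K$ are $\fol'$-invariant.
\end{enumerate}
If $-\Delta_g+b$ is coercive, then $u_1$ is positive and minimizes the energy among the nontrivial $\fol$-invariant solutions.
\end{theorem}

\begin{remark}
The main theorem of \cite{CFP} assumes $\kappa\ge1$, $p\le 2^*_m$ and coercivity, and has no counterpart of (a)--(c). It makes no assumption on the mean curvature, but in that generality it is false: Section~\ref{S:examples} gives a foliation of $T^3$ that satisfies its hypotheses and has only constant invariant solutions. The mean curvature is basic for orbits of isometric actions, for isoparametric foliations, and for every singular Riemannian foliation of a round sphere \cite{AR}. Section~\ref{S:examples} also shows that $p=2^*_{m-\kappa}$ cannot be allowed.
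\end{remark}

\begin{remark}\label{R:W}
We have $\W<\infty$ whenever $s_\Sigma<\beta(D-d_\Sigma)$ for all singular strata (Lemma~\ref{L:W}). This holds for every $p$ if $\fol$ is regular, and for every $\fol$ if $p$ is close to $2$. On the other hand, if $q_\fol<q$, the singular leaves force more solutions than the codimension predicts. In all cases there are at least $C^{-1}e^{1/q_\fol}$ invariant sign-changing solutions with energy at most $e$, for $e$ large.
\end{remark}

It is asked in \cite{CFP} whether, given $\fol\subset\fol'$, some solution of \eqref{Y} is $\fol$-invariant without being $\fol'$-invariant. Part (c) answers this affirmatively when $n\geq2$ and $M/\fol'$ is an interval. On the sphere we can exclude all isoparametric families at once, together with their conformal images.

\begin{corollary}\label{C:sphere}
Let $\fol$ be a singular Riemannian foliation of the round sphere $\Sp^m$ with closed leaves, $\kappa\ge1$ and codimension $n\ge2$. Then the Yamabe equation
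\[
-\Delta u+\tfrac{m(m-2)}4u=|u|^{\frac4{m-2}}u\quad\text{on }\Sp^m
\]
has $\fol$-invariant sign-changing solutions of arbitrarily large energy that are not conformal images of any solution constant along an isoparametric family.
\end{corollary}

For $\fol'$ of any codimension, the Weyl law gives an affirmative answer for almost every metric in a deformation which leaves the $\fol'$-invariant problem unchanged.

\begin{theorem}\label{T:ae}
In the setting of Theorem~\ref{T:main}, assume that $\W<\infty$. Let $\fol'\supset\fol$ be a singular Riemannian foliation with closed leaves and $1\le\dim\fol<\dim\fol'$. There is a smooth family of metrics $(g_t)_{t\in\R}$ with $g_0=g$, given by \eqref{eq:gt}, such that:
\begin{enumerate}[(a)]
\item for every $t$, both foliations are singular Riemannian foliations of $(M,g_t)$, $\fol$ has basic mean curvature, and $\Delta_{g_t}=\Delta_g$ on $\fol'$-invariant functions;
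\item for almost every $t$, equation \eqref{Y} on $(M,g_t)$ has infinitely many sign-changing solutions that are $\fol$-invariant and not $\fol'$-invariant.
\end{enumerate}
\end{theorem}

We do not settle the question for a prescribed metric when $M/\fol'$ is a circle or has dimension at least two, and we do not compute $a(n,p)$.

Let us compare with earlier work. For isoparametric functions and constant coefficients, infinitely many sign-changing solutions with $p<2^*_{m-\kappa}$ were found in \cite{FPP,JB}, and Stefaniak \cite{St} obtained unbounded continua of them for cohomogeneity one actions. Alexandrino, Cavenaghi, Corro and Inagaki \cite{ACCI} proved symmetric criticality and multiplicity results for a class of orbit-like foliations. Once symmetric criticality is available, the mere existence of infinitely many solutions in our range is routine. The new content of Theorem~\ref{T:main} lies in (a)--(c). On Euclidean domains, the lower bound of order $k^q$ for the symmetric min-max levels is due to Bahri and Lions \cite{BL} and to Tanaka \cite{Ta}. We know of no earlier proof that the limit in (b) exists when $n\geq2$, even for the foliation by points. Weyl laws for other nonlinear spectra are proved in \cite{LMN} for the volume spectrum and in \cite{Ma,Bo} for the $p$-Laplacian; see also \cite{Conf} for conformal eigenvalues. The closest precedent for (c) is the work of Kajikiya \cite{Ka} and of Ramos and Zou \cite{RZ} on nonradial group invariant solutions of the Emden--Fowler equation in balls and annuli. The idea of playing the min-max levels against the sparse energies of an ordinary differential equation comes from there.

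Our proofs borrow several other ideas. The treatment of Euclidean domains in Section~\ref{S:weyl} follows Gromov's subadditivity scheme, as carried out in \cite{LMN,Ma}. Lemma~\ref{L:GMO} is a form of the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO}. Differentiating a Weyl law along a family of metrics is the method of Irie, Marques, Neves and Song \cite{IMN,MNS} for minimal hypersurfaces.

Section~\ref{S:proof} sets up the problem, states five ingredients and deduces Theorem~\ref{T:main} from them. Section~\ref{S:fol} contains volume estimates for tubes and the examples. The ingredients are proved in Sections~\ref{S:crit} to~\ref{S:ode}, the last of which also contains the proof of Corollary~\ref{C:sphere}. Theorem~\ref{T:ae} is proved in Section~\ref{S:ae}.

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Here we fix the notation and reduce the main theorem to statements proved later. Unless we say otherwise, the hypotheses of Theorem~\ref{T:main} are in force. We write $|E|$ for the volume of a set. The symbols $\lesssim$ and $\asymp$ denote inequalities up to positive constants that depend only on the fixed data. We often use
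\[
D=p\alpha=2\alpha+2,\qquad \frac1D+\frac1p=\frac12 .
\]

\subsection{Background on singular Riemannian foliations}\label{S:back}

A singular Riemannian foliation is a partition of $M$ into connected submanifolds, the leaves, with two properties. The tangent spaces of the leaves are spanned by smooth vector fields tangent to all leaves, and a geodesic normal to one leaf is normal to every leaf it meets. For closed leaves we use the following standard facts \cite{Mo,LT,MR}.

The \emph{strata} are the components of the sets where the leaves have a fixed dimension. They are finitely many embedded submanifolds. The regular stratum has $s_\Sigma=d_\Sigma=n$, and the singular ones have $s_\Sigma<n<d_\Sigma\le m-\kappa$. The principal leaves fill an open set $M_\prin$ of full measure, and the quotient map $\pi\colon M\to M^*=M/\fol$ restricts to a Riemannian submersion $M_\prin\to M^*_\prin$. The leaves are equidistant, $M^*$ is a compact $n$-dimensional Alexandrov space, and $M^*\smallsetminus M^*_\prin$ is null for the $n$-dimensional Hausdorff measure.

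Near a point whose leaf has codimension $d$, the foliation is diffeomorphic to the product of an $(m-d)$-ball, taken as one leaf, with a ball in $\R^d$ carrying the \emph{infinitesimal foliation}. For a regular leaf, this is the foliation by points. For a singular leaf, $d\geq2$ and it is the cone over a singular Riemannian foliation of the round $\Sp^{d-1}$ with closed leaves. In particular, in suitable charts all invariant functions are independent of $\kappa$ of the coordinates.

The foliation has \emph{basic mean curvature} if the mean curvature field of the regular leaves projects to the local quotients. Equivalently, on $M_\prin$ the horizontal lift of every vector field on $M^*_\prin$ has invariant divergence. In this case Lytchak and Radeschi \cite{LR} proved that averaging over the leaves, which is the $L^2$-projection $f\mapsto[f]$ onto the invariant functions, satisfies
\begin{equation}\label{eq:LR}
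[f]\in C^\infty(M)\quad\text{and}\quad\Delta_g[f]=[\Delta_gf]\qquad\text{for all }f\in C^\infty(M).
\end{equation}
Hence the heat semigroup preserves invariant functions.

\subsection{Variational setting}

Let $H$ be the space of invariant functions in $H^1(M)$. Smooth invariant functions are dense in $H$ by \eqref{eq:LR}. The Rellich--Kondrachov theorem in dimension $m-\kappa$, applied in the charts above, shows that $H\hookrightarrow L^p(M)$ is compact \cite[Section 5]{CFP}. Put
\[
Q(u)=\int_M|\nabla u|^2+bu^2,\qquad P(u)=\int_Mc|u|^p,
\]
and, for $u\ne0$,
\begin{equation}\label{eq:E}
\E(u)=\sup_{t\ge0}\Big(\frac{t^2}2Q(u)-\frac{t^p}pP(u)\Big)=\frac1D\Big(\frac{\max\{Q(u),0\}}{P(u)^{2/p}}\Big)^{D/2}.
\end{equation}
A nontrivial solution satisfies $J(u)=\E(u)=P(u)/D$.

For an open symmetric set $A\subset H\smallsetminus\{0\}$, let $w\in H^1(A/\pm;\Z_2)$ be the class of the double cover. The Fadell--Rabinowitz index $\ind A$ is the least $k$ with $w^k=0$ \cite{FR}. It does not decrease under odd continuous maps, and it is subadditive on open sets. It is at least $k$ if $\Sp^{k-1}$ maps oddly to $A$. It is at most $k$ if $A$ maps oddly to a $(k-1)$-dimensional complex with a free involution. For $e>0$ and $k\geq1$, define
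\begin{equation}\label{eq:tau}
N(e)=\ind\{u\in H\smallsetminus\{0\}\mid\E(u)<e\},\qquad \tau_k=\inf\{e>0\mid N(e)\ge k\}.
\end{equation}
Finally, let $\K_e$ be the set of invariant solutions of \eqref{Y} with energy $e$.

\subsection{The ingredients and the proof of Theorem \ref{T:main}}

The first two ingredients are adaptations of standard arguments.

\begin{theorem}[Symmetric criticality]\label{T:crit}
Every critical point of $J|_H$ is a $C^2$ solution of \eqref{Y}. The invariant solutions that do not change sign have bounded energy.
\end{theorem}

\begin{theorem}[Variational principle]\label{T:var}
For $e>0$ the set $\K_e$ is compact. If $e=\tau_k=\dots=\tau_{k+j}>0$, there is no odd continuous map $\K_e\to\R^j\smallsetminus\{0\}$. In particular $\K_e$ is nonempty, and it is infinite if $j\ge1$.
\end{theorem}

The next two describe the levels $\tau_k$.

\begin{theorem}[Growth]\label{T:growth}
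There is $C$ such that $k^{q_\fol-\varepsilon}\le\tau_k\le Ck^{q_\fol}$ for each $\varepsilon>0$ and all large $k$.
\end{theorem}

\begin{theorem}[Weyl law]\label{T:weyl}
There is $a(n,p)>0$ such that $k^{-q}\tau_k\to a(n,p)\W^{1-q}$.
\end{theorem}

The last one bounds the number of all solutions in codimension one. It needs no assumption on the mean curvature or on the invariance of $b$ and $c$.

\begin{theorem}[Counting in codimension one]\label{T:ode}
Let $\fol'$ be a singular Riemannian foliation with closed leaves, all of codimension less than $D$, whose leaf space is an interval. There are $e_0>0$ and $C$ such that, for all $e\geq e_0$, at most $Ce^{1/D}$ solutions of \eqref{Y} are $\fol'$-invariant and have energy in $[e_0,e]$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem~\ref{T:growth}, the levels $\tau_k$ are finite and tend to infinity. Let $k_0$ be the number of those that vanish. Theorem~\ref{T:var} lets us choose distinct pairs $\pm u_k\in\K_{\tau_{k+k_0}}$. By Theorem~\ref{T:crit}, $u_k$ changes sign for large $k$. Parts (a) and (b) follow from Theorems~\ref{T:growth} and~\ref{T:weyl}.

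In (c), the leaves of $\fol'$ have codimension at most $m-\kappa<D$. Only finitely many $u_k$ have energy below $e_0$, and $J(u_K)^{1/D}\lesssim K^{q/D}=K^{1/n}$. So (c) follows from Theorem~\ref{T:ode}.

In the coercive case $\tau_1=\inf\E>0$, so $k_0=0$. The function $|u_1|$ also minimizes $\E$, and $Q(|u_1|)=P(|u_1|)$. It is therefore a solution, and it is positive by the maximum principle. We take it as the first term of the sequence.
\end{proof}

\section{Singular Riemannian Foliations}\label{S:fol}

We first estimate the volume of tubes around leaves, uniformly near the singular strata. We then give examples that test the hypotheses of Theorem~\ref{T:main}.

\subsection{Volumes of tubes}

This subsection does not use basic mean curvature. Let $T(x,r)$ be the open $r$-neighborhood of the leaf $L_x$, and let $v(x,r)=|T(x,r)|$. Tubes are saturated, that is, they are unions of leaves.

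We cover $M$ by finitely many product charts as in Section~\ref{S:back}, each relatively compact in a larger one. If $x$ has transverse coordinate $y\in\R^d$, and $v_0$ denotes the volume of tubes of the infinitesimal foliation, then
\begin{equation}\label{eq:chart}
v(x,r)\gtrsim v_0(y,r/C)\qquad\text{for }0<r\le1 .
\end{equation}

\begin{lemma}\label{L:tubes}
For $x\in M$ and $0<r\le1$,
\[
v(x,r)\gtrsim r^{m-\kappa},\qquad v(x,2r)\lesssim v(x,r),\qquad \int_{T(x,r)}V^{-1}\gtrsim r^n .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:chart}, since $d\le m-\kappa$. For the second, take a maximal $r$-separated subset of $L_x$, with $k$ points. The balls of radius $r/2$ around them are disjoint, and those of radius $3r$ cover $T(x,2r)$. So both volumes are comparable to $kr^m$. The last integral is the Hausdorff measure of an $r$-ball in $M^*$, and the bound follows from the Bishop--Gromov inequality for Alexandrov spaces \cite{BGP}.
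\end{proof}

\begin{lemma}\label{L:moment}
Let $t>0$ and $\gamma\ge n(1+t)$. Suppose that $\gamma>s_\Sigma+td_\Sigma$ for every singular stratum $\Sigma$. Then
\[
\int_Mv(x,r)^{-1-t}\,dx\lesssim r^{-\gamma}\qquad\text{for }0<r\le1 .
\]
\end{lemma}

\begin{proof}
We use induction on $\dim M$, allowing $n=0$. By \eqref{eq:chart}, it suffices to bound $\int_{|y|\le1}v_0(y,r)^{-1-t}dy$ for each infinitesimal foliation and for small $r$. At a regular point $v_0\asymp r^n$, and the bound holds. This also starts the induction.

At a singular point, let $v_S$ be the volume of tubes of the foliation of $\Sp^{d-1}$. This foliation has codimension $n-1$. Each of its singular strata has invariants $(s_\Sigma-1,d_\Sigma-1)$ for some singular stratum $\Sigma$ of $\fol$. So the lemma holds on $\Sp^{d-1}$ with exponent $\gamma'=\gamma-1-t$. Note also that $\gamma>td$.

Since $v_0\gtrsim r^d$, the ball $|y|\le2r$ contributes $O(r^{-td})$. For $y=\rho\xi$ with $|\xi|=1$ and $\rho\ge2r$, polar coordinates give $v_0(y,r)\gtrsim r\rho^{d-1}v_S(\xi,r/(2\rho))$. The rest of the integral is thus at most a constant times
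\[
\int_{2r}^1(r\rho^{d-1})^{-1-t}\Big(\frac r\rho\Big)^{-\gamma'}\rho^{d-1}d\rho
=r^{-\gamma}\int_{2r}^1\rho^{\gamma-td-1}d\rho\lesssim r^{-\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:W}
$\W<\infty$ if and only if $V^{-1}\in L^{1+\beta}(M)$. This holds if $s_\Sigma<\beta(D-d_\Sigma)$ for every singular stratum.
\end{lemma}

\begin{proof}
Integration along the leaves gives $\W\asymp\int_MV^{-1-\beta}$. Apply Lemma~\ref{L:moment} with $t=\beta$ and $\gamma=n(1+\beta)=\beta D$. On $M_\prin$, the ratio $v(x,r)/r^n$ tends to a fixed multiple of $V(x)$ as $r\to0$. Fatou's lemma finishes the proof.
\end{proof}

\subsection{Examples}\label{S:examples}

\textbf{Mean curvature that is not basic.} On $(\R/2\pi\Z)^3$ take the metric
\[
g=dr^2+e^{2\sin r\sin x}dx^2+dy^2 .
\]
The tori $\{r=\text{const}\}$ are the fibers of a Riemannian submersion, and $\kappa=2$. For $b=c=1$, an invariant solution of \eqref{Y} satisfies
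\[
-u''(r)-\cos r\,\sin x\;u'(r)+u(r)=|u(r)|^{p-2}u(r)\qquad\text{for all }r,x.
\]
Hence $u'(r)\cos r\equiv0$, and the only invariant solutions are $0$ and $\pm1$. This contradicts the main theorem of \cite{CFP} as stated there. The gap is in Lemma~4.2 of its arXiv version, where two subspaces are taken to be orthogonal because they meet only in zero.

\medskip
\textbf{The endpoint exponent.} Let $d\ge3$, and foliate $\Sp^d\times T^\kappa$ by the orbits of $\mathrm{SO}(d)\times T^\kappa$. Take $b=d(d-2)/4$, $c=1$ and $p=2^*_d=2^*_{m-\kappa}$. Stereographic projection turns invariant solutions into regular radial solutions of $-\Delta U=|U|^{p-2}U$ on $\R^d$. By uniqueness for the initial value problem, the nonzero ones are standard bubbles up to sign. So no invariant solution changes sign, and all nonzero ones have the same energy.

\medskip
\textbf{Clifford foliations.} A Clifford system $P_0,\dots,P_r$ on $\R^{2l}$ with $l>r+1\geq 2$ defines a foliation of $\Sp^{2l-1}$ whose leaf space is an $(r+1)$-disc. The leaves over the boundary are $(l-1)$-spheres \cite{Ra}. For the Yamabe equation $D=m$, so
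\[
q_\fol=1+\min\Big\{\frac{2l-r-2}{r+1},\frac{l-1}{r}\Big\}.
\]
Thus $q_\fol<q$ when $r\ge2$ and $l$ is large. These foliations refine the isoparametric foliations of Ferus, Karcher and M\"unzner, and Theorem~\ref{T:main}(c) applies to this pair.

\section{Symmetric Criticality and the Variational Principle}\label{S:crit}

This section adapts the classical arguments to $H$. Basic mean curvature enters through \eqref{eq:LR}.

\begin{proof}[Proof of Theorem \ref{T:crit}]
Let $u$ be a critical point of $J|_H$, and let $\varphi\in C^\infty(M)$. The functions $u$ and $bu-c|u|^{p-2}u$ are invariant, so \eqref{eq:LR} gives
\[
\int_M-u\Delta\varphi+(bu-c|u|^{p-2}u)\varphi=J'(u)[\varphi]=0 ,
\]
where $[\varphi]\in H$ is the average of $\varphi$. Hence $u$ solves \eqref{Y} in the sense of distributions. If $u\in L^s$ with $s\ge p$, then $u\in W^{2,s/(p-1)}$. Locally $u$ depends on $m-\kappa$ variables. The Sobolev embedding in that dimension either puts $u$ in all $L^{s'}$ with $s'<\infty$, or lowers $1/s$ by at least $\frac2{m-\kappa}-\frac2D>0$. After finitely many steps, elliptic regularity gives $u\in C^2$.

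Suppose that nonnegative invariant solutions $u_i$ have maxima $\lambda_i^\alpha\to\infty$, attained at points $x_i\to x$. In a product chart at $x$, a subsequence of the functions $\lambda_i^{-\alpha}u_i(x_i+\cdot/\lambda_i)$ converges in $C^2_{\rm loc}$. After a linear change of variables, the limit is a positive solution of $-\Delta U=c(x)U^{p-1}$ on $\R^m$ that is constant along a $\kappa$-dimensional subspace. It thus gives a positive solution on $\R^{m-\kappa}$. If $m-\kappa\ge3$, no such solution exists for $p<2^*_{m-\kappa}$, by Gidas and Spruck \cite{GS}. If $m-\kappa\le2$, none exists because positive superharmonic functions are constant. So the solutions of one sign are uniformly bounded, and so are their energies $P(u)/D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:var}]
Consider $Q$ on the complete manifold $\M=\{u\in H\mid P(u)=1\}$. It is bounded below, and its sublevel sets are bounded in $H$. The derivatives of $P$ and of $Q-\|\cdot\|_{H^1}^2$ are compact maps, so $Q|_\M$ satisfies the Palais--Smale condition. By Theorem~\ref{T:crit}, multiplication by $\Lambda^{1/(p-2)}$ identifies its critical set at a level $\Lambda>0$ with $\K_e$, where $e=\Lambda^{D/2}/D$. Hence $\K_e$ is compact. If $\tau_k>0$, then \eqref{eq:E} gives
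\begin{equation}\label{eq:Lambda}
\Lambda_k:=\inf\big\{\Lambda\mid\ind\{u\in\M\mid Q(u)<\Lambda\}\ge k\big\}=(D\tau_k)^{2/D}.
\end{equation}

Let $\mathcal O$ be a symmetric open neighborhood of the critical set at level $\Lambda$. The deformation lemma \cite[Chapter II]{Str} gives $\varepsilon>0$ and an odd continuous map $\eta\colon\M\to\M$ such that
\begin{equation}\label{eq:def}
Q\circ\eta\le Q,\qquad\eta(\{Q<\Lambda+\varepsilon\})\subset\{Q<\Lambda-\varepsilon\}\cup\mathcal O .
\end{equation}
If $\Lambda=\Lambda_k=\Lambda_{k+j}$, we obtain $k+j\le k-1+\ind\mathcal O$. An odd map $\K_e\to\R^j\smallsetminus\{0\}$ would extend to some such $\mathcal O$ and give $\ind\mathcal O\le j$, a contradiction.
\end{proof}

\section{Growth of the Min-Max Levels}\label{S:growth}

To bound $N(e)$, we record the leaves and the scales at which a function is large. This gives an odd map from a sublevel set of $\E$ into a set of sparse vectors.

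Let $S_t=e^{t(\Delta-1)}$, and let $u^\sharp$ be the Hardy--Littlewood maximal function of $u$. Recall that $\|u^\sharp\|_s\lesssim\|u\|_s$ for $s>1$. For $0<r\le1$, the Gaussian bounds for the heat kernel give $\|\nabla S_{r^2}u\|_\infty\lesssim r^{-1}\|u\|_\infty$, and $|S_{r^2}u(x)|\lesssim u^\sharp(y)$ whenever $d(x,y)\le r$. If $u\in H$, then $S_{r^2}u$ is invariant, so
\begin{equation}\label{eq:max}
|S_{r^2}u(x)|\lesssim u^\sharp(y)\qquad\text{for all }y\in T(x,r).
\end{equation}
Integrating the $p$-th power over the tube and using Lemma~\ref{L:tubes}, we get
\begin{equation}\label{eq:decay}
r^\alpha\|S_{r^2}u\|_\infty\lesssim r^{(D-m+\kappa)/p}\|u\|_p .
\end{equation}
In particular, with $r_j=2^{-j}$, the number $\|u\|_*=\sup_{j\ge0}r_j^\alpha\|S_{r_j^2}u\|_\infty$ is finite. Since $S_t$ has norm at most $e^{-t}$ on $L^\infty$,
\begin{equation}\label{eq:allt}
\|S_tu\|_\infty\le C_1\|u\|_*\,t^{-\alpha/2}\qquad\text{for all }t>0 .
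\end{equation}

\begin{lemma}\label{L:GMO}
For $u\in H$ we have $\|u\|_p^p\lesssim\|u\|_*^{p-2}\|u\|_{H^1}^2$.
\end{lemma}

\begin{proof}
For $\lambda>0$ put $t=(2C_1\|u\|_*/\lambda)^{p-2}$. Then $|S_tu|\le\lambda/2$, so $|\{|u|>\lambda\}|\le4\lambda^{-2}\|u-S_tu\|_2^2$. Integrate against $p\lambda^{p-1}d\lambda$ and change variables to obtain
\[
\|u\|_p^p\lesssim\|u\|_*^{p-2}\int_0^\infty t^{-2}\|u-S_tu\|_2^2\,dt .
\]
By the spectral theorem, the last integral is a constant multiple of $\|u\|_{H^1}^2$.
\end{proof}

By \eqref{eq:allt} and the gradient bound, $r_j^\alpha S_{r_j^2}u$ has Lipschitz constant at most $C_2\|u\|_*/r_j$. Fix $\delta\in(0,1]$ with $C_2\delta\le1/2$. For each $j\ge0$ choose a maximal $\delta r_j$-separated set of leaves. To each leaf $L$ of this set we attach the tube $T$ of radius $\delta r_j/2$ around it, the scale $r_T=r_j$, and the continuous linear functional
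\[
a_T(u)=r_j^\alpha\,(S_{r_j^2}u)|_L .
\]
Let $\mathcal T$ be the family of all these tubes. Tubes of the same scale are disjoint, and $\sup_T|a_T(u)|\ge\frac12\|u\|_*$.

For $e\ge1$, let $A_e=\{u\in H\mid\E(u)<e,\ \|u\|_p^p=e\}$. By \eqref{eq:E}, every $u\in A_e$ satisfies $\|u\|_{H^1}^2\lesssim e^{2/D}e^{2/p}=e$. Lemma~\ref{L:GMO} then gives $\varepsilon_0>0$, independent of $e$, such that
\[
I(u)=\{T\in\mathcal T\mid|a_T(u)|>\varepsilon_0\}
\]
is nonempty for all $u\in A_e$. For an open saturated set $U$, let $H_U$ consist of the functions in $H$ that vanish outside $U$. Define $N_U$ by \eqref{eq:tau}, with $H_U$ in place of $H$.

\begin{lemma}\label{L:sparse}
For $e\ge1$ we have $N_U(e)\le\sup\{\#I(u)\mid u\in A_e\cap H_U\}$. Moreover, for $\sigma>0$,
\begin{equation}\label{eq:sum}
\sum_{T\in I(u)}r_T^{-\sigma\alpha}\mathbf 1_T\le C_\sigma(u^\sharp)^\sigma .
\end{equation}
\end{lemma}

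\begin{proof}
By \eqref{eq:decay}, all the sets $I(u)$ with $u\in A_e$ lie in one finite subset $\mathcal T_e$ of $\mathcal T$. Let $k$ be the supremum in the statement. The map
\[
u\longmapsto\big(\operatorname{sign}(a_T(u))\max\{|a_T(u)|-\varepsilon_0,0\}\big)_{T\in\mathcal T_e}
\]
is odd and continuous on $A_e\cap H_U$. Its values have at least one and at most $k$ nonzero entries. Dividing by the $\ell^1$ norm gives an odd map into the $(k-1)$-skeleton of a cross-polytope. The set $\{\E<e\}\cap H_U$ retracts radially onto $A_e\cap H_U$, so $N_U(e)\le k$.

If $y\in T\in I(u)$, then $r_T^{-\alpha}\lesssim u^\sharp(y)$ by \eqref{eq:max}. The point $y$ lies in at most one tube of each scale, so \eqref{eq:sum} follows by summing a geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:growth}]
Fix $t>1/(q_\fol-1)$. Then $s_\Sigma+td_\Sigma<tD$ for every stratum, including the regular one. So Lemma~\ref{L:moment} holds with some $\gamma<tD$. Put $e_T=r_T^{-D}|T|$. The doubling property in Lemma~\ref{L:tubes} gives $v(x,r_T)\lesssim|T|$ for $x\in T$. Therefore
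\[
\sum_{T\in\mathcal T}e_T^{-t}\lesssim\sum_jr_j^{tD}\int_Mv(x,r_j)^{-1-t}dx\lesssim\sum_jr_j^{tD-\gamma}<\infty .
\]
For $u\in A_e$, integrating \eqref{eq:sum} with $\sigma=p$ gives $\sum_{T\in I(u)}e_T\lesssim\|u^\sharp\|_p^p\lesssim e$. By H\"older's inequality,
\[
\#I(u)\le\Big(\sum_{T\in I(u)}e_T\Big)^{\frac t{1+t}}\Big(\sum_{T\in\mathcal T}e_T^{-t}\Big)^{\frac1{1+t}}\lesssim e^{\frac t{1+t}} .
\]
Lemma~\ref{L:sparse} now gives $\tau_k\gtrsim k^{1+1/t}$ for large $k$. This proves the lower bound.

For the upper bound, let $\Sigma$ attain the minimum defining $q_\fol$, and write $s=s_\Sigma$, $d=d_\Sigma$. On $\Sigma$ the foliation is regular with compact leaves, so an open part of $\Sigma$ is a product of a leaf with an $s$-ball. Over a fixed smaller closed ball we find $k$ leaves $L_i$ at mutual distance at least $2r$, where $r\asymp k^{-1/s}$. Their tubes of radii $r$ and $r/2$ have volume $\asymp r^d$. The functions $w_i=\max\{1-\operatorname{dist}(\cdot,L_i)/r,0\}$ lie in $H$ and are nonzero on disjoint sets. They satisfy $Q(w_i)\lesssim r^{d-2}$ and $P(w_i)\gtrsim r^d$, so $\E(w_i)\lesssim r^{d-D}$. By the first formula in \eqref{eq:E}, $\E\le\sum_i\E(w_i)$ on their span. Hence $\tau_k\lesssim k^{1+(D-d)/s}=k^{q_\fol}$.
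\end{proof}

For the Weyl law we also need to know that sets of small volume contribute little.

\begin{proposition}\label{P:small}
If $\W<\infty$, there is a function $\omega\colon(0,\infty)\to[0,\infty)$ with $\omega(x)\to0$ as $x\to0$, such that $N_U(e)\le\omega(|U|)\,e^{1/q}$ for all $e\ge1$ and all open saturated sets $U$.
\end{proposition}

\begin{proof}
Let $u\in A_e\cap H_U$. Take $\sigma=n/\alpha=p/q$ in \eqref{eq:sum}, multiply by $V^{-1}$ and integrate. The last bound of Lemma~\ref{L:tubes} gives
\[
\#I(u)\lesssim\int_M(u^\sharp)^{p/q}\,V^{-1}.
\]
Fix $s$ with $\max\{1,p/q\}<s<p$. Then $\|u\|_s\le|U|^{1/s-1/p}\|u\|_p$. Split the integral according to whether $V^{-1}\le R$ or not. Since $1+\beta$ is the conjugate exponent of $q$,
\[
\#I(u)\lesssim\Big(R\,|U|^{(\frac1s-\frac1p)\frac pq}+\big\|V^{-1}\mathbf 1_{\{V^{-1}>R\}}\big\|_{1+\beta}\Big)e^{1/q}.
\]
Take the infimum over $R$, and use Lemmas~\ref{L:W} and~\ref{L:sparse}.
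\end{proof}

\section{The Weyl Law}\label{S:weyl}

We prove Theorem~\ref{T:weyl} first for Euclidean domains. We then compare $H$ with a Euclidean domain in both directions, by linear maps.

By a \emph{system} $X=(H,Q,P)$ we mean a Hilbert space, a continuous quadratic form $Q$, and a continuous even $p$-homogeneous function $P$ that is positive away from $0$. Formulas \eqref{eq:E} and \eqref{eq:tau} define $\E$, $N_X$ and $\tau_k(X)$. In a direct sum, the forms $Q$ are added, and so are the functions $P$. Let $\underline\nu(X)$ and $\overline\nu(X)$ be the lower and upper limits of $e^{-1/q}N_X(e)$ as $e\to\infty$. Both equal $\nu\in(0,\infty]$ exactly when $k^{-q}\tau_k(X)\to\nu^{-q}$.

\begin{lemma}\label{L:sys}
Let $X$ and $X'$ be systems.
\begin{enumerate}[(i)]
\item Let $\Phi\colon H\to H'$ be continuous and linear, with $P'(\Phi u)\ge P(u)$ and $Q'(\Phi u)\le\lambda Q(u)+CP(u)^{2/p}$ for some $\lambda,C>0$. Then $\underline\nu(X)\le\lambda^{n/2}\underline\nu(X')$, and likewise for $\overline\nu$.
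\item $N_{X\oplus X'}\le N_X+N_{X'}$.
\item $\tau_{i+j}(X\oplus X')\le\tau_i(X)+\tau_j(X')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:E}, $\Phi$ maps $\{\E<e\}$ into $\{\E'<(\lambda e^{2/D}+C')^{D/2}\}$.

(ii) We have $(P+P')^{2/p}\le P^{2/p}+(P')^{2/p}$. So if $\E(u\oplus u')<e$, then either $u\ne0$ and $\E(u)<e$, or $u'\ne0$ and $\E'(u')<e$. Now use subadditivity of the index.

(iii) Let $e>\tau_i(X)$ and $e'>\tau_j(X')$. By Thom's theorem, mod $2$ homology classes are represented by closed manifolds. So there is a closed $(i-1)$-manifold $Z$ with a free involution and an odd map $Z\to\{\E<e\}$, such that $\langle w^{i-1},[Z/\pm]\rangle=1$. The last condition says that the classifying odd map $Z\to\Sp^{i-1}$ has odd degree. Choose $Z'$ in the same way. The join $Z*Z'$ is a mod $2$ cycle with an odd map of odd degree to $\Sp^{i+j-1}$. Hence $w^{i+j-1}\ne0$ on its quotient. By the first formula in \eqref{eq:E}, $Z*Z'$ maps oddly into the set $\{\E<e+e'\}$ of $X\oplus X'$.
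\end{proof}

A bounded open set $\Omega\subset\R^n$ defines the system $(H^1_0(\Omega),\int|\nabla u|^2,\int|u|^p)$, which we also call $\Omega$. Scaling gives
\begin{equation}\label{eq:scale}
\tau_k(\rho\Omega)=\rho^{n-D}\tau_k(\Omega)=(\rho^n)^{1-q}\tau_k(\Omega).
\end{equation}

\begin{lemma}\label{L:eucl}
There is $a=a(n,p)>0$ such that $k^{-q}\tau_k(\Omega)\to a|\Omega|^{1-q}$ whenever $|\partial\Omega|=0$.
\end{lemma}

\begin{proof}
Let $\Omega_0$ be the unit cube. Cut it into $h^n$ equal cubes. Lemma~\ref{L:sys}(iii) and \eqref{eq:scale} give $\tau_{h^nj}(\Omega_0)\le h^{nq}\tau_j(\Omega_0)$. Since $\tau_k$ is nondecreasing in $k$, it follows that $k^{-q}\tau_k(\Omega_0)$ converges to its infimum $a$. The cube embeds in the flat $n$-torus. Proposition~\ref{P:small}, applied to this torus foliated by points with $b=0$ and $c=1$, shows that $a>0$.

If $\Omega$ contains $h$ disjoint cubes of volume $v$, then $\tau_{hj}(\Omega)\le hv^{1-q}\tau_j(\Omega_0)$. Letting $hv\to|\Omega|$ gives $\limsup k^{-q}\tau_k(\Omega)\le a|\Omega|^{1-q}$.

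For the reverse inequality, take an open cube $\Omega_1\supset\overline\Omega$. Put $\Omega'=\Omega_1\smallsetminus\overline\Omega$ and $j=\lfloor k|\Omega'|/|\Omega|\rfloor$. By Lemma~\ref{L:sys}(iii) and the upper bound for $\Omega'$,
\[
\tau_k(\Omega)\ge\tau_{k+j}(\Omega_1)-\tau_j(\Omega')\ge a\Big(\frac k{|\Omega|}\Big)^q\big(|\Omega_1|-|\Omega'|\big)-o(k^q).
\]
Finally, $|\Omega_1|-|\Omega'|=|\Omega|$.
\end{proof}

For constants $V_0,c_0>0$, the system $(H^1_0(\Omega),V_0\int|\nabla u|^2,V_0c_0\int|u|^p)$ is isomorphic to $\rho\Omega$, where
\begin{equation}\label{eq:freeze}
\rho^n=(c_0^\alpha/V_0)^\beta .
\end{equation}
The isomorphism is $u\mapsto tu(\cdot/\rho)$, with $t^2\rho^{n-2}=V_0$ and $t^p\rho^n=V_0c_0$.

\begin{proof}[Proof of Theorem \ref{T:weyl}]
Let $X$ be the system of our problem. We must show that $\underline\nu(X)=\overline\nu(X)=a^{-1/q}\W^{1-1/q}$.

Fix $\varepsilon\in(0,1)$. By Vitali's theorem, almost all of $M^*_\prin$ is covered by countably many disjoint closed geodesic balls. We take them so small that freezing $V$, $c$ and the metric at the centers, in normal coordinates, changes $\int|\nabla u|^2$, $P$ and the integrand of $\W$ by a factor of at most $1+\varepsilon$. Let $G^*$ be the union of finitely many of the open balls, and let $G=\pi^{-1}(G^*)$. Let $X_G$ be the restriction of $X$ to $H^1_0(G^*)\subset H$, and put $\W_G=\int_{G^*}(c^\alpha/V)^\beta$.

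By \eqref{eq:freeze}, the frozen system without the term in $b$ is that of a disjoint union of Euclidean balls of total volume $(1+O(\varepsilon))\W_G$. Since $|\int bu^2|\lesssim P(u)^{2/p}$, Lemmas~\ref{L:sys}(i) and~\ref{L:eucl} give
\begin{equation}\label{eq:XG}
\underline\nu(X_G),\ \overline\nu(X_G)=(1+O(\varepsilon))\,a^{-1/q}\W_G^{1-1/q},
\end{equation}
with an implied constant depending only on $n$ and $p$. Clearly $\underline\nu(X)\ge\underline\nu(X_G)$. Taking more and more balls, and then letting $\varepsilon\to0$, we get $\underline\nu(X)\ge a^{-1/q}\W^{1-1/q}$. This finishes the proof if $\W=\infty$.

Now let $\W<\infty$. Choose $G$ and a compact saturated set $G'\subset G$ so large that $U=M\smallsetminus G'$ satisfies $\varepsilon^{-n/2}\omega(|U|)\le\varepsilon$. By Proposition~\ref{P:small}, the system $X'=(H_U,\varepsilon Q,P)$ has $\overline\nu(X')\le\varepsilon$.

Choose smooth invariant functions $\chi,\zeta\colon M\to[0,1]$ such that $\chi$ has compact support in $G$, $\zeta$ vanishes on $G'$, and at every point at least one of them equals $1$. Then $P(\chi u)+P(\zeta u)\ge P(u)$. The identity $\int|\nabla(\chi u)|^2=\int\chi^2|\nabla u|^2-u^2\chi\Delta\chi$, and the same identity for $\zeta$, give
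\[
Q(\chi u)+\varepsilon Q(\zeta u)\le(1+\varepsilon)Q(u)+CP(u)^{2/p}.
\]
Apply Lemma~\ref{L:sys}(i) to the map $u\mapsto\chi u\oplus\zeta u$, and then apply Lemma~\ref{L:sys}(ii). We obtain
\[
\overline\nu(X)\le(1+\varepsilon)^{n/2}\big(\overline\nu(X_G)+\varepsilon\big).
\]
Use \eqref{eq:XG} and $\W_G\le\W$, and let $\varepsilon\to0$.
\end{proof}

\section{Foliations of Codimension One}\label{S:ode}

We prove Theorem~\ref{T:ode} by shooting from both ends of the interval, as in \cite{FP,FPP}. To get an upper bound on the number of solutions, we show that the two shooting curves are eventually monotone spirals that turn in opposite directions.

\subsection{Reduction to an oscillator}

Write $M/\fol'=[0,\ell]$, with coordinate $r$. In this section $V(r)$ is the volume of the leaf of $\fol'$ over $r\in(0,\ell)$, and $\bar b,\bar c$ are the averages of $b,c$ over that leaf. Let $d<D$ be the codimension of the leaf over $0$. Polar coordinates around the two end leaves show that $\bar b$ and $\bar c$ are smooth on $[0,\ell]$, and that $V/r^{d-1}$ is smooth and positive on $[0,\ell)$. Testing \eqref{Y} against invariant functions, we see that an $\fol'$-invariant solution satisfies
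\begin{equation}\label{eq:ode}
(Vu_r)_r=V(\bar bu-\bar c|u|^{p-2}u),\qquad u_r(0)=u_r(\ell)=0 .
\end{equation}
We make the Liouville transformation
\[
\phi=(V^2\bar c)^{-\frac1{p+2}},\qquad s=\int_0^r\frac{dr}{V\phi^2},\qquad y=\frac u\phi .
\]
On $[0,\ell)$, the function $s/r^\gamma$ is smooth and positive, where
\[
\gamma=1-\frac{(d-1)(p-2)}{p+2}=\frac{(p-2)(D-d)}{p+2}>0 .
\]
The same holds at the other end, so $s$ ranges over a bounded interval $(0,2\sigma)$. With primes denoting $s$-derivatives, the equation becomes
\begin{equation}\label{eq:osc}
y''+|y|^{p-2}y=\rho y,\qquad\rho=(V\phi^2)^2\Big(\bar b-\frac{(V\phi_r)_r}{V\phi}\Big),
\end{equation}
and $P(u)=\int_0^{2\sigma}|y|^pds$. The function $s^2\rho$ is smooth in $r\in[0,\ell)$. Hence $|\rho|\lesssim s^{-2}$ and $|\rho'|\lesssim s^{-3}$ on $(0,\sigma]$. By Gronwall's inequality for $1+\frac12(y')^2+\frac1p|y|^p$, solutions of \eqref{eq:osc} extend to all of $(0,2\sigma)$.

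Let $\psi$ solve $\psi''+|\psi|^{p-2}\psi=0$ with $\psi(0)=1$ and $\psi'(0)=0$. It is even, and $\psi(\cdot+\Pi)=-\psi$, where $2\Pi$ is its period. Put $F=\psi^2$. Away from the origin we use the coordinates $A>0$ and $\vartheta\in\R/2\Pi\Z$ given by
\[
y=A^\alpha\psi(\vartheta),\qquad y'=A^{\alpha+1}\psi'(\vartheta).
\]
Using $\frac p2(\psi')^2+|\psi|^p=1$, one checks that \eqref{eq:osc} becomes
\[
A'=\frac{\rho F'(\vartheta)}{2\alpha},\qquad\vartheta'=A-\frac{\rho F(\vartheta)}A .
\]
To remove the leading oscillation of $A$, set $B=A-\rho F(\vartheta)/(2\alpha A)$. Then
\[
B'=-\frac{\rho'F}{2\alpha A}+\Big(1+\frac1{2\alpha}\Big)\frac{\rho^2FF'}{2\alpha A^2}.
\]
In the region where $s\le\sigma$ and $sA$ is large, $B/A$ and $\partial B/\partial A$ are $1+O((sA)^{-2})$. So $(B,\vartheta)$ are coordinates there, and the system takes the form
\begin{equation}\label{eq:nf}
B'=R_1(s,B,\vartheta),\qquad\vartheta'=B+R_0(s,B,\vartheta),
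\end{equation}
where
\begin{equation}\label{eq:R}
|R_i|+|\partial_\vartheta R_i|+B|\partial_BR_i|\lesssim s^{-2-i}B^{-1},\qquad i=0,1 .
\end{equation}

For $\lambda>0$, let $u_\lambda$ solve the differential equation in \eqref{eq:ode} with $u_\lambda(0)=\lambda^\alpha$ and $\partial_ru_\lambda(0)=0$. Since $V(r)^{-1}\int_0^rV\lesssim r$ near $0$, the corresponding Volterra equation has a unique solution, which is $C^1$ in $\lambda$.

\begin{lemma}\label{L:twist}
There is $\lambda_0$ such that the values of $(B,\vartheta)$ at $s=\sigma$ along $u_\lambda$, $\lambda\ge\lambda_0$, trace injectively a graph $\vartheta=\vartheta_-(B)$ over a half-line, with $\sigma/2\le d\vartheta_-/dB\le2\sigma$. Moreover $A\asymp B\asymp\lambda^\gamma$ on $[\sigma/2,\sigma]$.
\end{lemma}

\begin{proof}
A dot denotes $\lambda\partial_\lambda$ at fixed $s$. Put $z=\dot\vartheta/\dot B$.

\textbf{Step 1: propagation.} We claim that the following holds if $K$ is large enough. Suppose that at some $s_0<\sigma$ we have $s_0A\ge K$, $\dot B\ne0$ and $s_0/2<z<2s_0$. Then on $[s_0,\sigma]$ we have $B\asymp B(s_0)$, $\dot B\ne0$ and $s/2<z<2s$.

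Indeed, \eqref{eq:R} gives $|(B^2)'|\lesssim s^{-3}$, so $|B^2-B(s_0)^2|\lesssim s_0^{-2}\lesssim K^{-2}B(s_0)^2$. Thus $B/B(s_0)$ stays close to $1$, and the solution remains in the region where \eqref{eq:nf} is valid. Differentiating \eqref{eq:nf} in $\lambda$ yields
\[
z'=1+\partial_BR_0+(\partial_\vartheta R_0-\partial_BR_1)z-(\partial_\vartheta R_1)z^2 .
\]
As long as $|z|\le2s$, the right hand side is $1+O(1/K)$. So the bounds on $z$ persist. The vector $(\dot B,\dot\vartheta)$ solves a linear system and never vanishes. Since $z$ stays bounded, $\dot B$ cannot vanish either.

\textbf{Step 2: the model problem.} Replace $V$ by its leading term, a multiple of $r^{d-1}$. Replace $\bar b$ by $0$ and $\bar c$ by $c_0=\bar c(0)$. Then $s^2\rho$ is constant, and $u_\lambda(r)=\lambda^\alpha U(\lambda r)$, where
\[
U_{rr}+\tfrac{d-1}rU_r+c_0|U|^{p-2}U=0,\qquad U(0)=1,\quad U_r(0)=0 .
\]
The Pohozaev function
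\[
\Psi=r^d\Big(\frac12U_r^2+\frac{c_0}p|U|^p\Big)+\frac{d-2}2r^{d-1}UU_r
\]
satisfies $\Psi(0)=0$ and $\Psi_r=c_0(1-d/D)r^{d-1}|U|^p$. So it is positive and increasing. If $(r^\alpha U,r^{\alpha+1}U_r)$ were bounded, we would have $\Psi=O(r^{d-D})\to0$ at infinity. Hence this vector is unbounded.

In both the model and the original problem, $s^\alpha/(r^\alpha\phi)$ is smooth and positive up to $r=0$. Therefore
\begin{equation}\label{eq:xi}
\xi:=(s^\alpha y,s^{\alpha+1}y')=(r^\alpha u,r^{\alpha+1}u_r)\,\Gamma(r),
\end{equation}
where $\Gamma(r)$ is an invertible matrix, smooth up to $r=0$. In the model it is the constant matrix $\Gamma(0)$. Note that $(sA,\vartheta)$ is a function of $\xi$, and that $sB$ is a function of $\xi$ and $s^2\rho$. In particular, $sA$ is unbounded along $U$.

In the model, the coordinates of $u_\lambda$ are $(\lambda^\gamma B(\lambda^\gamma s),\vartheta(\lambda^\gamma s))$, where $(B,\vartheta)$ are those of $U$. So at $\lambda=1$, where $sA$ is large, we have $\dot B=\gamma(B+sB')\neq0$ and
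\[
\frac zs=\frac{\vartheta'}{B+sB'}=1+O((sB)^{-2}).
\]
We can thus fix a radius $r=x_0$ at which the model has $sA>2K$, $\dot B\ne0$ and $\frac34<z/s<\frac32$.

\textbf{Step 3: conclusion.} Return to the original problem, and let $\lambda\to\infty$. By continuous dependence in the Volterra equations for $u_\lambda$ and $\dot u_\lambda$, the functions $\lambda^{-\alpha}u_\lambda(x/\lambda)$ and $\lambda^{-\alpha}\dot u_\lambda(x/\lambda)$ converge in $C^1_{\rm loc}[0,\infty)$ to $U$ and to $\alpha U+xU_x$. By \eqref{eq:xi}, the values of $\xi$, $\dot\xi$ and $s^2\rho$ at $r=x_0/\lambda$ converge to those of the model at $x_0$. So for large $\lambda$, Step 1 applies at $s_0=s(x_0/\lambda)\asymp\lambda^{-\gamma}$, where $B(s_0)\asymp\lambda^\gamma$. It follows that $\lambda\mapsto B(\sigma)$ has nonzero derivative and tends to infinity, and that $d\vartheta_-/dB=z(\sigma)$.
\end{proof}

\subsection{Counting solutions}

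\begin{proof}[Proof of Theorem \ref{T:ode}]
Apply Lemma~\ref{L:twist} also at the end $r=\ell$. Reversing $s$ fixes $B$ and changes the sign of $\vartheta$. So we get a second graph $\vartheta=\vartheta_+(B)$, with $-2\sigma\le d\vartheta_+/dB\le-\sigma/2$.

Let $u$ solve \eqref{eq:ode}. If $|u(0)|\le\lambda_0^\alpha$, then its Cauchy data at $s=\sigma$ are bounded. By the lemma $|u(\ell)|$ is then bounded, and hence so is $J(u)$. The same holds with the two ends exchanged. So if $J(u)\ge e_0$, with $e_0$ large, then $|u(0)|$ and $|u(\ell)|$ both exceed $\lambda_0^\alpha$.

Changing the sign of $u$ fixes $B$ and adds $\Pi$ to $\vartheta$. Hence $B=B(\sigma)$ determines $u$ up to sign, and it satisfies
\[
\vartheta_-(B)-\vartheta_+(B)\in\Pi\Z .
\]
The derivative of the left hand side lies in $[\sigma,4\sigma]$. So the possible values of $B$ are at least $\Pi/(4\sigma)$ apart. Finally, on $[\sigma/2,\sigma]$ we have $A\asymp\vartheta'\asymp B(\sigma)$. For $\lambda_0$ large, this gives
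\[
D\,J(u)\ge\int_{\sigma/2}^\sigma A^D|\psi(\vartheta)|^pds\gtrsim B(\sigma)^D .
\]
So $J(u)\le e$ forces $B\lesssim e^{1/D}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sphere}]
The mean curvature of $\fol$ is basic \cite{AR}, and $D=m>m-\kappa$. So Theorems~\ref{T:crit} to~\ref{T:growth} apply. Call a solution \emph{special} if it is a conformal image $|\det d\varphi|^{1/p}\,u\circ\varphi$ of a solution $u$ that is constant along an isoparametric family. This operation preserves the energy.

By M\"unzner \cite{Mu}, an isoparametric family consists of the level sets of a function $\Theta=\cos(hr)$, which is the restriction of a polynomial of degree $h\le6$. Moreover, $V(r)$ is determined by $h$ and two multiplicities. So for each $m$ only finitely many equations \eqref{eq:ode} occur. If $h=1$, the nonzero solutions are bubbles and have a fixed energy. If $h>1$, the focal submanifolds have positive dimension, and Theorem~\ref{T:ode} applies. Thus, for some $e_0$, the special solutions have only $O(e^{1/m})$ different energies in $[e_0,e]$.

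Suppose that $e\ge e_0$ and that $\K_e$ contains only special solutions. These have the form $|\det d\varphi|^{1/p}f\circ\Theta\circ\varphi$, with $f$ in a finite set. Each $f$ is Lipschitz, because $u$ is $C^2$ in $r$ and $u_r$ vanishes at both ends. The pair $(\Theta,\varphi)$ varies in a manifold whose dimension $d_0$ depends only on $m$. Hence $\K_e$ has Hausdorff dimension at most $d_0$ in $L^2$.

Since $\K_e$ is compact, some $L^2$-projection of finite rank has no zero on it. Composing with a generic linear map, we obtain an odd map $\K_e\to\R^{d_0+1}\smallsetminus\{0\}$. By Theorem~\ref{T:var}, at most $d_0+1$ of the levels $\tau_k$ equal $e$.

Since $\tau_K^{1/m}\lesssim K^{1/n}$, the set $\K_{\tau_k}$ contains a solution that is not special for all but $O(K^{1/n})$ indices $k\le K$. As $n\geq2$, this happens for infinitely many $k$. For large $k$ these solutions change sign, by Theorem~\ref{T:crit}.
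\end{proof}

\section{Nested Foliations of Any Codimension}\label{S:ae}

We now deform the metric so that $\W$ changes while the $\fol'$-invariant problem does not. The Weyl law then forces the min-max levels to move, and $\fol'$-invariant solutions cannot account for this.

Let $O$ be the open dense set where the leaves of both foliations are principal. Over $O$ we have the orthogonal splitting
\[
TM=T\fol\oplus\mathcal V\oplus(T\fol')^\perp .
\]
Let $l=\dim\fol\geq1$ and $d=\operatorname{rank}\mathcal V\ge1$. Choose any smooth $\fol$-invariant function $\chi\ge0$, not identically zero, with compact support in $O$. Set
\begin{equation}\label{eq:gt}
g_t=e^{2t\chi d/l}\,g|_{T\fol}+e^{-2t\chi}\,g|_{\mathcal V}+g|_{(T\fol')^\perp}\quad\text{on }O,
\end{equation}
and $g_t=g$ elsewhere.

\begin{proof}[Proof of Theorem \ref{T:ae}]
(a) On $O$, the projection to $M/\fol'$ factors through a submersion defined on $\pi(O)$, and $\mathcal V$ is the horizontal lift of its vertical distribution. So for $g_t$ both projections are still Riemannian submersions on the principal parts. Being a singular Riemannian foliation is a local condition, so it persists. The volume form and the horizontal distributions do not depend on $t$. Hence neither do the divergences of horizontal lifts, and $\fol$ keeps basic mean curvature. The gradient of an $\fol'$-invariant function is unchanged, and therefore so is its Laplacian.

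(b) The space $H$ and the manifold $\M$ do not depend on $t$. If $\nabla^{\mathcal V}u$ is the component of $\nabla u$ in $\mathcal V$, then for $u\in H$,
\[
Q_t(u)=Q(u)+\int_M(e^{2t\chi}-1)|\nabla^{\mathcal V}u|^2 .
\]
The volume of the leaves of $\fol$ is multiplied by $e^{t\chi d}$, and the volume form of $M^*_\prin$ by $e^{-t\chi d}$. So
\[
\W(t)=\int_{M^*_\prin}e^{-(1+\beta)t\chi d}\Big(\frac{c^\alpha}V\Big)^\beta
\]
is finite and smooth, and $\W'(t)<0$.

Let $\Lambda_k(t)$ be the min-max values of $Q_t|_\M$, as in \eqref{eq:Lambda}. By Theorem~\ref{T:weyl}, the functions $f_k=k^{-2/n}\Lambda_k$ converge pointwise to $f=(Da\W^{1-q})^{2/D}$, and $f'>0$. On $\M$ we have $0\le\partial_tQ_t\le C(Q_t+C)$. Hence the $f_k$ are nondecreasing and uniformly Lipschitz on bounded intervals. Therefore $f_k'\to f'$ weakly-$*$ in $L^\infty_{\rm loc}$.

Let $Z$ be the set of points $t$ in a bounded interval at which every $f_k$ is differentiable and $f_k'(t)=0$ for all large $k$. By dominated convergence, $\int_Zf'=\lim\int_Zf_k'=0$, so $Z$ is null. Thus, for almost every $t$, we have $\Lambda_k'(t)>0$ for infinitely many $k$.

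Fix such $t$ and $k$, and write $\Lambda=\Lambda_k(t)$ and $\Lambda_k'(t)=3\mu>0$. Suppose that all critical points of $Q_t|_\M$ at level $\Lambda$ are $\fol'$-invariant. Then $\nabla^{\mathcal V}u=0$ for all of them. So they have a symmetric open neighborhood $\mathcal O$ on which $Q_{t+h}\le Q_t+\mu h$ for all $0<h\leq1$. Take $\varepsilon$ and $\eta$ as in \eqref{eq:def}, for $Q_t$.

For small $h>0$, the set $\{Q_t<\Lambda+\mu h\}$ has index at least $k$. Its image under $\eta$ is bounded in $H$, uniformly in $h$, and on this image
\[
Q_{t+h}<\max\{\Lambda-\varepsilon+Ch,\ \Lambda+2\mu h\}=\Lambda+2\mu h .
\]
Hence $\Lambda_k(t+h)\le\Lambda+2\mu h$, which contradicts $\Lambda_k'(t)=3\mu$.

So for infinitely many $k$ there is an $\fol$-invariant solution on $(M,g_t)$ with energy $\tau_k(t)$ that is not $\fol'$-invariant. These energies tend to infinity, so all but finitely many of these solutions change sign, by Theorem~\ref{T:crit}.
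\end{proof}

\end{document}
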